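\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wM}{\widetilde M}
\newcommand{\wQ}{\widetilde Q}
\newcommand{\ImZ}{\operatorname{Im}Z}

\begin{document}

\title[Classification of nondegenerate $\R^n$-actions]
{A short proof of the classification of nondegenerate $\R^n$-actions on $n$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Zung--Minh classification of nondegenerate $\R^n$-actions on $n$-manifolds. It covers the classification of hyperbolic domains by complete fans, the classification of totally hyperbolic actions, and the reconstruction of an arbitrary action from its reduction. One differential equation identifies an invariant neighborhood of every orbit, compact or not, with its whole normal bundle. On a suitable covering, these neighborhoods fit together like the affine charts of a toric variety.
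\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

An action of $\R^n$ on an $n$-manifold can be regarded as an integrable non-Hamiltonian system without first integrals. Such actions also occur in geometry: smooth toric varieties and the topological toric manifolds of \cite{IFM} are examples, and their singularities are nondegenerate.

Zung and Minh \cite{ZM} classified the actions with nondegenerate singularities. Their classification has three parts, which we cite with the numbering of the February 2013 version of their paper. Compact closed hyperbolic domains correspond to complete fans \cite[Theorem 5.8]{ZM}. A totally hyperbolic action is determined by its decomposition into domains, their fans and the monodromy \cite[Theorem 5.14]{ZM}. An arbitrary action can be rebuilt, in exactly one way, from its quotient by a torus and from locally compatible lifting data \cite[Theorem 6.12]{ZM}. We prove all three parts.

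The proof in \cite{ZM}, whose results are reviewed in \cite{ZungSurvey,Bouloc}, works outward from a local normal form. It passes through adapted bases, local automorphism groups, a reflection principle and semi-local normal forms. It then uses Poincar\'e maps for the toric degree, generic homotopies for the monodromy, and an induction on the corank for the closure of a domain. The only simplification known to us concerns the local normal form: an argument of a referee, recorded in \cite[Remark 6.3]{Zung}, deduces it from Sternberg's theorem applied to a generator with radial linear part.

We use the same generator globally. Its flow linearizes the action on the union of all the orbits adjacent to a given one. These charts contain whole orbits, so a trajectory never leaves a chart, and the steps just listed either disappear or become computations in a linear model. Sternberg's theorem is not needed. A single gluing construction then gives all the existence and uniqueness statements. No result of \cite{ZM} or \cite{Zung} is assumed. Besides the basic theory of differential equations and of coverings (of manifolds and orbifolds), we quote two textbook facts, which are stated where they are used.

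The linearization argument is that of Bursztyn, Lima and Meinrenken \cite{BLM}. The closest model for the global strategy is the work of Ishida and Karshon \cite{IK} on holomorphic torus actions, continued in \cite{Ishida}. They sweep out invariant charts around fixed points and read a fan from these charts. Our contribution is to show that this strategy, applied at every orbit of a smooth action, gives the whole classification.

The sections follow the order of the argument.

Section \ref{sec:sing} linearizes the action along an orbit (Theorem \ref{thm:tube}). Section \ref{sec:toric} deduces the formula for the {\bf toric degree} (Theorem \ref{thm:toric}) and describes the charts.

Section \ref{sec:mono} obtains the {\bf monodromy} by continuing a {\bf logarithm} along loops, and rebuilds the action from a {\bf marked poset} of orbits (Theorem \ref{thm:structure}).

Sections \ref{sec:hyp} and \ref{sec:red} derive the three parts of the classification (Theorems \ref{thm:fan}, \ref{thm:hyp} and \ref{thm:back}).

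\section{Nondegenerate singularities}\label{sec:sing}

\subsection{Definitions}

Unless we say otherwise, manifolds are smooth, connected, Hausdorff and second countable, and may have boundary and corners. Let $\R^n$ act smoothly on an $n$-manifold $M$, by $(g,z)\mapsto g\cdot z$. An isomorphism is an equivariant diffeomorphism.

For $p\in M$, let $\cO_p$ be the orbit, $Z(p)$ the isotropy group, $Z^0(p)$ its identity component, and $N_p=T_pM/T_p\cO_p$. The point $p$ is {\bf regular} if $N_p=0$. The action is {\bf nondegenerate} if, for every $p$, the Lie algebra of $Z^0(p)$ acts on $N_p$ faithfully and by semisimple operators. Since $\dim Z^0(p)=\dim N_p$, this is the Cartan subalgebra condition of \cite[Section 2.1]{ZM}. We assume it throughout.

Simultaneous diagonalization gives $N_p\cong\R^h\times\C^e$, on which this Lie algebra acts by coordinatewise multiplications. By dimension, all such multiplications occur. So $Z^0(p)$ has a basis made of a vector $v_i$ for each coordinate $x_i$ and a further vector $w_i$ for each complex one. Here $sv_i$ multiplies $x_i$ by $\exp s$, $sw_i$ multiplies it by $\exp(2\pi\sqrt{-1}s)$, and both fix the other coordinates. Conjugating $x_i$ if necessary, we make the first nonzero entry of $w_i$ positive. The coordinates are then unique up to order and nonzero factors. For a real coordinate we put $w_i=0$.

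Let $V_p\subset N_p$ be the image of the cone of inward pointing vectors, so that $V_p=N_p$ at interior points. The hyperplanes bounding $V_p$ are $Z^0(p)$-invariant, hence are real coordinate hyperplanes. After changing signs,
\[
V_p=\prod_i K_i,\qquad K_i\in\{\R,\ \R_+,\ \C\},\qquad \R_+=[0,\infty).
\]
We call $(K_i,v_i,w_i)$ the {\bf mark} of $x_i$, and index the coordinates by their marks. The set $I(p)$ of marks depends only on the orbit $a=\cO_p$, and is also written $I(a)$. An orbit with exactly one mark is a {\bf wall}. Up to a factor $2\pi$ in $w_i$, the mark of a wall records its associated vector or vector couple in the sense of \cite[Definition 2.11]{ZM}.

\subsection{Normal form along an orbit}

The inward normal vectors along $\cO_p$ form the bundle $\R^n\times_{Z(p)}V_p$. Put $\xi=\sum_{i\in I(p)}v_i$. For $t>0$, the element $(\log t)\xi$ acts on this bundle as multiplication by $t$. For $z\in M$ put
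\[
\kappa_z(t)=\big((\log t)\xi\big)\cdot z .
\]

\begin{thm}[Linearization along an orbit]\label{thm:tube}
The union $U_p$ of the orbits whose closure contains $p$ is open. For $z\in U_p$, the curve $\kappa_z$ extends smoothly to $t=0$, with $\kappa_z(0)\in\cO_p$. The map
\[
F:U_p\to\R^n\times_{Z(p)}V_p,\qquad F(z)=\dot\kappa_z(0)\bmod T\cO_p,
\]
is an isomorphism.
\end{thm}

\begin{proof}
\underline{Step 1}: \emph{near $p$.} Choose a complement $W$ of $Z^0(p)$ in $\R^n$. Choose also a local transversal $\iota:(V_p,0)\to(M,p)$ to the orbit, inducing the identity on $N_p$. In the coordinates $(y,x)\mapsto y\cdot\iota(x)$, with $y\in W$, the generator of $\xi$ does not depend on $y$. It has the form
\[
\dot y=B(x),\quad \dot x=x+A(x),\qquad B(x)=O(|x|),\quad A(x)=O(|x|^2).
\]
Write $\kappa_z(t)=(y(t),t\,u(t))$. The equation for $\kappa_z$ becomes
\[
\dot y=B(tu)/t,\qquad \dot u=A(tu)/t^2,\qquad (y(1),u(1))=z .
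\]
By Taylor's formula the right-hand sides are smooth at $t=0$ too. They vanish for $u=0$, and they are tangent to the boundary faces because the generator is. So for $z$ near $p$ the solution exists for $0\le t\le1$, and $z\mapsto(y(0),u(0))$ is a local diffeomorphism fixing $0$. This map is $F$ in coordinates. Thus $F$ is defined on an open neighborhood $\Omega$ of $p$, and maps it diffeomorphically onto a neighborhood of $[0,0]$.

\underline{Step 2}: \emph{on $U_p$.} Since $\kappa_{g\cdot z}=g\cdot\kappa_z$, the map $F$ is defined on the open set $\R^n\cdot\Omega$, where it is an equivariant local diffeomorphism. This set is $U_p$: its points satisfy $\kappa_z(0)\in\cO_p$, and conversely an orbit whose closure contains $p$ meets $\Omega$.

The image of $F$ contains a neighborhood of $[0,0]$. It is invariant under $\R^n$, hence also under dilations, so $F$ is onto. Suppose that $F(z)=F(z')$. After a translation, $\kappa_z(0)=\kappa_{z'}(0)=p$. For small $t>0$ the points $\kappa_z(t)$ and $\kappa_{z'}(t)$ lie in $\Omega$ and have the same image $tF(z)$. Hence they are equal, and $z=z'$.
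\end{proof}

\begin{remark}
This is the tubular neighborhood theorem for Euler-like vector fields, \cite[Proposition 2.7]{BLM}; see also \cite{Meinrenken}. We have included the proof because the orbit is not known beforehand to be embedded, and $M$ may have corners. Linearization by means of a commuting radial field goes back at least to Guillemin and Sternberg \cite{GS}.
\end{remark}

\section{The toric degree}\label{sec:toric}

\subsection{Isotropy groups}

Let $Z\subset\R^n$ be the kernel of the action. Its rank is the {\bf toric degree}. An element of $Z(p)$ acts on $N_p$ by a map which commutes with all coordinatewise multiplications, and so is one of them. This defines a homomorphism
\[
\chi_p:Z(p)\to(\R^*)^h\times(\C^*)^e ,
\]
which maps $Z^0(p)$ onto the identity component.

\begin{thm}[Toric degree, {\cite[Theorem 3.4]{ZM}}]\label{thm:toric}
The regular points are dense, and their isotropy groups are all equal to $Z$, which is discrete. For every $p$ we have $\ker\chi_p=Z$. If $\cO_p\cong\R^r\times\mathbb T^t$, then the toric degree is $e+t$.
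\end{thm}

\begin{proof}
Consider a point $[g,x]$ of $U_p$. If no coordinate of $x$ vanishes, its isotropy group is the discrete group $\ker\chi_p$. Otherwise it contains a line $\R v_i$. So regular points are dense, and $\ker\chi_p=\ker\chi_q$ whenever $U_p$ meets $U_q$. By connectedness this group does not depend on $p$. It is the isotropy group of every point of a dense set, so it equals $Z$.

Finally, $Z\cap Z^0(p)=\sum\Z w_i$ has rank $e$, and the image of $Z$ has finite index in $Z(p)/Z^0(p)\cong\Z^t$.
\end{proof}

\subsection{Linear models}

Given a discrete subgroup $Z\subset\R^n$, put
\[
G=\R^n/Z,\qquad T=(Z\otimes\R)/Z .
\]
Consider a finite set $I$ of triples $(K_i,v_i,w_i)$, normalized as marks are. Call it {\bf admissible} if the $v_i$ are linearly independent in $G/T$, and the $w_i$ with $K_i=\C$ are part of a basis of $Z$. For $x\in V_I=\prod_{i\in I}K_i$ without zero coordinates, put
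\[
\lambda_I(x)=\sum_{i\in I}\Big(\log|x_i|\,v_i+\frac{\arg x_i}{2\pi}\,w_i\Big)\in G .
\]
Admissibility says exactly that $\lambda_I$ is well defined and maps the group $\R_{>0}^h\times(\C^*)^e$ isomorphically onto a closed subgroup $H_I$ of $G$. Through this isomorphism $H_I$ acts on $V_I$. We define the {\bf linear model} $L_I$, and a function on its regular part, by
\[
L_I=G\times_{H_I}V_I,\qquad \ell_I[g,x]=g+\lambda_I(x).
\]

Let $S_I$ be the set of {\bf sign vectors} $\eps\in V_I$, with $\eps_i\in\{0,\pm1\}$ if $K_i=\R$ and $\eps_i\in\{0,1\}$ otherwise. The points $[0,\eps]$ represent the orbits of $L_I$, once each. Write $\eps\le\eps'$ if $\eps$ is obtained from $\eps'$ by setting some entries to zero. This is the closure order on orbits.

Let $J\subset I$ be the set of zero entries of $\eps$. The point $[0,\eps]$ has isotropy group $H_J$ in $G$, invariant transversal $\eps+V_J$, and set of marks $J$. Its curves $\kappa$ are $t\mapsto[g,\eps+tx]$, with $x\in V_J$. So the inverse of the map $F$ at this point is
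\begin{equation}\label{eq:j}
j_\eps:L_J\to L_I,\qquad j_\eps[g,x]=[g,\eps+x].
\end{equation}
In particular $j_\eps$ is an open embedding. Clearly $\ell_I\circ j_\eps=\ell_J$.

Return to $M$, and let $I=I(p)$. By Theorem \ref{thm:toric}, $I$ is admissible and $Z(p)/Z=H_I\oplus G_p$. Here the {\bf twisting group} $G_p$ consists of the elements which only change signs of real coordinates. Theorem \ref{thm:tube} now reads
\begin{equation}\label{eq:model}
U_p\cong L_I/G_p,\qquad\text{where $k\in G_p$ acts by } [g,x]\mapsto[g-k,\chi_p(k)x].
\end{equation}

By a {\bf chart} we mean an equivariant local diffeomorphism from a linear model to $M$.

\begin{lemma}\label{lem:charts}
Every chart sending $[0,0]$ to $p$ is obtained from the covering $L_{I(p)}\to U_p$ of \eqref{eq:model} by multiplying the coordinates $x_i$ by nonzero constants.
\end{lemma}

\begin{proof}
Let $\psi:L_I\to M$ be such a chart. Its normal derivative $D:V_I\to V_p$ is a $Z^0(p)$-equivariant isomorphism. So $I=I(p)$, and $D$ is a coordinatewise multiplication. For $z=\psi[g,x]$ we have $\kappa_z(t)=\psi[g,tx]$, whence $F(z)=[g,Dx]$.
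\end{proof}

\section{The monodromy}\label{sec:mono}

\subsection{Logarithms}

A {\bf logarithm} on an open set $U\subset M$ is a $G$-valued function on the regular part of $U$ with the following property: near each point of $U$, regular or not, it equals $\ell_I\circ\psi^{-1}$ for a local inverse of some chart $\psi$.

Logarithms exist near every point $p$, and translating the chart adds an arbitrary constant. Conversely, two logarithms differ near $p$ by a constant. Indeed, by \eqref{eq:j} and a translation, we may assume that both local inverses send $p$ to $[0,0]$. Lemma \ref{lem:charts} then applies, and rescaling the coordinates only adds a constant to $\ell_I$.

A germ $\ell$ of logarithm can therefore be continued uniquely along any path. Continuation along a loop $\gamma$ turns it into $\ell-\mu(\gamma)$, where
\[
\mu:\pi_1(M)\to G
\]
is a homomorphism, called the {\bf monodromy}. In \cite[Section 4]{ZM}, one instead reflects a regular point in the successive walls crossed by $\gamma$, and $\mu(\gamma)$ is the element which moves the first point to the last. The two definitions agree, since $\ell_I$ is equivariant and is unchanged by the reflections $x_i\mapsto-x_i$ of real coordinates. (The logarithm is the developing map of the singular affine structure mentioned in \cite[Remark 4.3]{ZM}.)

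The loops $s\mapsto(sw)\cdot z$, with $w\in Z$, form a central subgroup $\ImZ$ of $\pi_1(M)$. The monodromy vanishes on it, because a regular orbit is a copy of $G$ and carries a single-valued logarithm. Let $\wM$ be the covering of $M$ with fundamental group $\ImZ$, and let $\Gamma=\pi_1(M)/\ImZ$ be its deck group. The $G$-action lifts to $\wM$ and commutes with $\Gamma$. Moreover $\wM$ has a global logarithm $\ell$, and $\ell\circ\gamma=\ell-\mu(\gamma)$ for $\gamma\in\Gamma$.

\subsection{Reconstruction from the orbits}

\begin{defn}
A {\bf marked poset} is a countable poset $P$, with an admissible set $I(a)$ for each $a\in P$, subject to the following condition. For each $a$ there is an order isomorphism $b\mapsto\eps_{ab}$ from $\{b\ge a\}$ onto $S_{I(a)}$, such that $I(b)$ is the set of zero entries of $\eps_{ab}$.
\end{defn}

As in the description of a toric variety by its distinguished points \cite{Fulton}, define a $G$-set and equivariant injections into it by
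\[
M(P)=\bigsqcup_{a\in P}\{a\}\times G/H_{I(a)},\qquad
\psi_a:L_{I(a)}\to M(P),\quad \psi_a[g,\eps_{ab}]=(b,g).
\]

\begin{lemma}\label{lem:atlas}
The maps $\psi_a$ define a smooth structure on $M(P)$, possibly disconnected or non-Hausdorff, which does not depend on the choice of the $\eps_{ab}$.
\end{lemma}

\begin{proof}
An order automorphism of $S_I$ is determined by its values on the vectors with one nonzero entry. If it preserves the sets of zero entries, it is therefore a change of signs. So $\psi_a$ is unique up to a change of signs of the coordinates. If $b\ge a$, then $c\mapsto\eps_{ac}-\eps_{ab}$ is a possible choice of $c\mapsto\eps_{bc}$. Hence $\psi_b$ equals $\psi_a\circ j_{\eps_{ab}}$ up to a change of signs, and $\psi_a^{-1}\psi_b$ is an open embedding. This suffices, because the images of $\psi_a$ and $\psi_{a'}$ meet in the union of the images of the $\psi_b$ with $b\ge a,a'$.
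\end{proof}

The action on $M(P)$ is nondegenerate, its orbit $a$ has the marks $I(a)$, and $(c,g)\mapsto g$, on the regular orbits $c$, is a global logarithm.

\begin{thm}[Structure theorem]\label{thm:structure}
1) Suppose that $M$ has a global logarithm $\ell$. Then its orbits, with $a\le b$ when $a\subset\overline b$, form a marked poset $P$, and $M\cong M(P)$. Each automorphism $\gamma$ of $M$ satisfies $\ell\circ\gamma=\ell-\mu(\gamma)$ for some constant $\mu(\gamma)$, and becomes
\begin{equation}\label{eq:gamma}
\gamma(a,g)=(\gamma a,\ g-\mu(\gamma)).
\end{equation}

2) In general $M\cong M(P)/\Gamma$, where $P$ is the marked poset of $\wM$, and $\Gamma$ acts by \eqref{eq:gamma} with $\mu$ the monodromy.
\end{thm}

\begin{proof}
1) For every chart $\psi:L_I\to M$, the difference $\ell\circ\psi-\ell_I$ is constant, because $L_I$ is connected. In \eqref{eq:model}, an element $k\in G_p$ preserves $\ell\circ\psi$ and subtracts $k$ from $\ell_I$. So all twisting groups vanish, and all charts are injective.

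After a translation, each orbit $a$ has a chart $\phi_a$ such that $\ell\circ\phi_a=\ell_{I(a)}$ and $p_a:=\phi_a[0,0]\in a$. The zeros of $\ell$ in its image $U_{p_a}$ are the points $z=\phi_a[0,\delta]$, where $\delta$ is a sign vector without zero entries. For all of them $\kappa_z(0)=p_a$. Hence $p_a$ depends only on $a$ and $\ell$.

For $b\ge a$, let $\eps_{ab}$ be the sign vector with $\phi_a[0,\eps_{ab}]\in b$. This makes $P$ a marked poset. Since $\phi_a\circ j_{\eps_{ab}}$ is a possible choice of $\phi_b$, we have $\phi_a[0,\eps_{ab}]=p_b$. So the equivariant bijection
\[
M(P)\to M,\qquad (a,g)\mapsto g\cdot p_a,
\]
carries each $\psi_a$ to $\phi_a$, and is an isomorphism.

If $\gamma$ is an automorphism, then $\ell\circ\gamma$ is a logarithm, so it differs from $\ell$ by a constant. This gives \eqref{eq:gamma} at regular points, and then everywhere, as both sides are continuous.

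2) Apply 1) to $\wM$.
\end{proof}

\section{Totally hyperbolic actions}\label{sec:hyp}

An action is {\bf totally hyperbolic} if $Z=0$. Its regular orbits are called {\bf hyperbolic domains}, and the orbits in the closure of a domain are its faces. There are no complex marks, since $Z=0$, and no twisting, since $G=\R^n$ has no torsion. Hence $U_p\cong L_I=W\times V_I$, where $I=I(p)$ and $W$ is any complement of the span of the $v_i$.

\subsection{Hyperbolic domains and complete fans}

A {\bf complete fan} consists of vectors $v_1,\dots,v_m\in\R^n$ and a simplicial complex $\Sigma\ni\emptyset$ with vertex set $\{1,\dots,m\}$, subject to two conditions. For $J\in\Sigma$ the vectors $v_i$, $i\in J$, are linearly independent. The cones $C_J=\sum_{i\in J}\R_{>0}v_i$, $J\in\Sigma$, form a partition of $\R^n$.

\begin{thm}[Domains and fans, {\cite[Theorem 5.8]{ZM}}]\label{thm:fan}
Let $\cO=\R^n\cdot z_0$ be a hyperbolic domain with compact closure.

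1) $\overline\cO$ is a manifold with corners. As $a$ runs over its faces, the sets
\[
C_a=\{w\in\R^n\mid \lim_{t\to+\infty}(-tw)\cdot z_0\in a\}
\]
are the cones of a complete fan, whose vectors are those of the walls in $\overline\cO$.

2) This fan determines $\overline\cO$ up to isomorphism.

3) Every complete fan arises in this way from a totally hyperbolic action on a compact manifold without boundary.
\end{thm}

\begin{proof}
1) Let $p$ lie in a face $a$. The whole of $\cO$ lies in $U_p=W\times V_{I(a)}$. After translating and rescaling the coordinates, we have
\begin{equation}\label{eq:orthant}
\Big(y+\sum_{i\in I(a)} s_iv_i\Big)\cdot z_0=\big(y,(\exp s_i)_{i}\big),\qquad y\in W .
\end{equation}
So $\overline\cO\cap U_p=W\times\R_+^{I(a)}$, which is a corner. Formula \eqref{eq:orthant} also shows that three conditions on $w$ are equivalent: $(-tw)\cdot z_0$ has a cluster point in $a$ as $t\to+\infty$; it converges to a point of $a$; and $w\in\sum_{i\in I(a)}\R_{>0}v_i$.

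The cones $C_a$ are disjoint because limits are unique. They cover $\R^n$ because cluster points exist in $\overline\cO$. They are finite in number because finitely many $U_p$ cover $\overline\cO$. Lastly, the faces $b\ge a$ correspond to the subsets of $I(a)$. So we have a complete fan, and the poset of faces is $\Sigma$ with its order reversed.

2) By \eqref{eq:orthant}, $g\cdot z_0\mapsto g$ is a global logarithm on the manifold $\overline\cO$. Its marked poset is $\Sigma$ reversed, with the marks $(\R_+,v_i,0)$. Apply Theorem \ref{thm:structure}.

3) Let $P$ be the poset of the sign vectors $a\in\{0,\pm1\}^m$ whose set $J(a)$ of zero entries belongs to $\Sigma$. Give $a$ the marks $(\R,v_i,0)$, $i\in J(a)$. This is a finite connected marked poset, so $M(P)$ is connected, and it has no boundary. In the chart $\psi_a$, a regular point $(c,g)$ with $c\ge a$ has the coordinates
\begin{equation}\label{eq:coord}
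\big(y,(c_i\exp s_i)_{i\in J(a)}\big),\qquad\text{where } g=y+\sum_{i\in J(a)}s_iv_i,\quad y\in W.
\end{equation}
It remains to see that $M(P)$ is Hausdorff and compact. By 1), each of its domains will then have the given fan.

Two points without disjoint neighborhoods are limits of one sequence $(c,g_\nu)$ of regular points, in which we may take $c$ constant. Let $a,a'\le c$ be their orbits, and put $J=J(a)$, $J'=J(a')$. Two convex polyhedral cones which meet in a common face are separated by a hyperplane meeting each of them exactly in that face \cite[Section 1.2]{Fulton}. So some linear form $f$ is positive on $v_i$ for $i\in J\setminus J'$, zero for $i\in J\cap J'$, and negative for $i\in J'\setminus J$. In \eqref{eq:coord}, convergence to a point of $a$ means that $y$ converges and every $s_i\to-\infty$. If $J\not\subset J'$, this gives $f(g_\nu)\to-\infty$, while convergence to a point of $a'$ shows that $f(g_\nu)$ is bounded below. Thus $J\subset J'$, and by symmetry $J=J'$ and $a=a'$. The two points lie in one chart, and so they coincide.

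Every $g\in\R^n$ lies in $-\overline{C_J}$ for some $J\in\Sigma$ with $n$ elements. By \eqref{eq:coord}, the cubes $[-1,1]^n$ in the finitely many charts $\psi_a$ with $|J(a)|=n$ therefore cover all regular points. Their union is compact and dense, so it is $M(P)$.
\end{proof}

\begin{remark}
The manifold in 3) is the real moment-angle manifold which is also used in \cite{ZM}. The separation and compactness arguments are standard in toric geometry; compare \cite[Theorem 2.2]{PU}. A related gluing of domains attached to fans appears in \cite{GLPR}.
\end{remark}

\subsection{Global classification}

The cones of a fan are indexed by the faces of its domain. To say that a homeomorphism \emph{preserves the domains and their fans} thus means that it sends orbits onto orbits, and each wall to a wall with the same vector. In this form the condition needs no compactness.

\begin{thm}[Totally hyperbolic actions, {\cite[Theorem 5.14]{ZM}}]\label{thm:hyp}
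Let $M_1$ and $M_2$ be manifolds, possibly with boundary and corners, carrying totally hyperbolic actions. If a homeomorphism $M_1\to M_2$ preserves the domains, their fans and the monodromy, then the two actions are isomorphic.
\end{thm}

\begin{proof}
Lift the homeomorphism to the universal coverings $\wM_1$ and $\wM_2$. Their orbits are the components of the preimages of orbits. So we obtain an isomorphism of their orbit posets, compatible with the deck groups and the monodromies. It preserves the marks as well. Indeed, the mark of a wall is given by its vector and by the number, one or two, of domains above it, and $I(a)$ is the set of marks of the walls $b\ge a$. Apply Theorem \ref{thm:structure}.
\end{proof}

\section{Reduction by the torus action}\label{sec:red}

\subsection{The quotient space}

Let $Z$ be arbitrary again, and let $g\mapsto\check g$ be the projection onto the vector group $\check G=G/T$. To \emph{reduce} a mark, replace $v_i$ by $\check v_i$, $w_i$ by $0$, and $\C$ by $\R_+$. This turns a marked poset $P$ for $G$ into a marked poset $\check P$ for $\check G$. Consider the map
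\begin{equation}\label{eq:pr}
M(P)\to M(\check P),\qquad (a,g)\mapsto(a,\check g).
\end{equation}
In the charts $\psi_a$ it replaces $g$ by $\check g$ and each complex coordinate by its modulus. So it is continuous and open, and its fibers are the $T$-orbits. It identifies $M(P)/T$ with $M(\check P)$.

\begin{prop}\label{prop:red}
The quotient $\wQ=\wM/T$ is a simply connected manifold with corners, with a totally hyperbolic $\check G$-action. The group $\Gamma$ acts properly on it by automorphisms, and permutes its domains freely.
\end{prop}

\begin{proof}
We have $\wQ=M(\check P)$ by Theorem \ref{thm:structure}. It is Hausdorff, and $\Gamma$ acts properly, because $T$ is compact. The projection of a connected manifold onto its quotient by a compact connected Lie group is surjective on $\pi_1$ \cite[Corollary II.6.3]{Bredon}. As $\pi_1(\wM)$ is generated by loops in a $T$-orbit, $\wQ$ is simply connected. If $\gamma z=g\cdot z$ for a regular $z\in\wM$, then $g\in G$ fixes a regular point of $M$. So $g=0$, and $\gamma=1$.
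\end{proof}

The {\bf reduction} of $M$ is the orbifold $Q=M/T=\wQ/\Gamma$ with its $\check G$-action. As in \cite[Theorem 6.6]{ZM}, its local groups are the twisting groups. The pair $(\wQ,\Gamma)$ is the universal covering of this orbifold, and so is determined by it.

\subsection{Recovering the action}

Conversely, let $Q=\wQ/\Gamma$ be any orbifold with $(\wQ,\Gamma)$ as in Proposition \ref{prop:red}. These are the totally hyperbolic orbifolds of \cite[Definition 6.5]{ZM}, presented by their universal coverings; the free permutation of the domains says that the toric degree is zero on $Q$ itself. Being simply connected, $\wQ$ has a global logarithm. By Theorem \ref{thm:structure}, $\wQ=M(\check P)$ for its marked poset $\check P$, and $\Gamma$ acts by \eqref{eq:gamma} with a homomorphism $\check\mu:\Gamma\to\check G$, the monodromy of $Q$.

The {\bf lifting data} of \cite[Section 6.3]{ZM} are:
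\begin{itemize}
\item a group $Z(q)\subset\R^n$ for each $q\in Q$, equal to $Z$ at regular points;
\item a vector or vector couple for each wall of $Q$, that is, a $\Gamma$-invariant choice of a mark for $G$ on each wall of $\wQ$;
\item a homomorphism $\mu:\Gamma\to G$ which lifts $\check\mu$.
\end{itemize}
In \cite{ZM} the source of $\mu$ is written $H_1(M,\Z)/\ImZ$, which is the abelianization of $\Gamma$.

The data are {\bf locally compatible} if, near each point of $Q$, they are the data of a model $L_I/G_p$ as in \eqref{eq:model}. For such a model the covering $\wM$ is $L_I$, the group $\Gamma=G_p$ fixes the central orbit of $L_I/T$ pointwise, and $\mu$ is the inclusion. So local compatibility implies the following, for each orbit $a$ of $\wQ$ and each $\tilde q\in a$, with image $q\in Q$ and stabilizer $\Gamma_{\tilde q}$.
\begin{itemize}
\item[C1)] The marks chosen on the walls $b\ge a$ reduce to the marks of these walls in $\wQ$, and form an admissible set $I(a)$.
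\item[C2)] $\mu$ is injective on $\Gamma_{\tilde q}$, and $Z(q)/Z=H_{I(a)}\oplus\mu(\Gamma_{\tilde q})$.
\end{itemize}

\begin{thm}[Reconstruction, {\cite[Theorem 6.12]{ZM}}]\label{thm:back}
Let $Q$ be given with lifting data which are locally compatible, or merely satisfy C1 and C2. Then there is a nondegenerate $\R^n$-action on an $n$-manifold with reduction $Q$ and with these data. It is unique up to isomorphism.
\end{thm}

\begin{proof}
Distinct marks in an admissible set have distinct reductions. So by C1 the orbits of $\wQ$, with the sets $I(a)$, form a marked poset $P$ which reduces to $\check P$. Let $\Gamma$ act on $M(P)$ by \eqref{eq:gamma}.

\emph{Uniqueness.} If $M$ has the given reduction and data, then $\wM/T$ is the universal covering $\wQ$ of $Q$. So $\wM$ has marked poset $P$ and deck group $\Gamma$, and $M\cong M(P)/\Gamma$ by Theorem \ref{thm:structure}.

\emph{Existence.} The map \eqref{eq:pr} from $M(P)$ onto $\wQ$ is continuous, open and $\Gamma$-equivariant. Each fiber is connected and lies in one chart. Hence $M(P)$ is connected and Hausdorff, and $\Gamma$ acts properly on it.

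Suppose that $\gamma a=a$. Then $\gamma$ acts on $\{b\ge a\}$ by a change of signs, as in Lemma \ref{lem:atlas}, so $\gamma^2$ preserves a domain. Thus $\gamma^2=1$ and $\check\mu(\gamma)=0$. By \eqref{eq:gamma}, $\gamma$ fixes the orbit $a\subset\wQ$ pointwise. The stabilizer of $a\in P$ is therefore $\Gamma_{\tilde q}$, for any $\tilde q\in a$.

If $\gamma$ fixes a point $(a,g)$ of $M(P)$, then $\gamma\in\Gamma_{\tilde q}$ and $\mu(\gamma)\in H_{I(a)}$, so $\gamma=1$ by C2. Hence $M=M(P)/\Gamma$ is a manifold with a nondegenerate action, and it has the prescribed marks. By \eqref{eq:gamma} and C2, its isotropy group in $G$ over $q$ is $H_{I(a)}+\mu(\Gamma_{\tilde q})=Z(q)/Z$.

Since $G$ acts on $M(P)$, this space is covered by $\wM$. The covering is trivial over each chart, because $Z$ generates $\pi_1(L_I)=\pi_1(G/H_I)$. So it descends to a connected covering of $\wQ$ of the same degree, and this degree is one. Thus $\wM=M(P)$. The reduction of $M$ is therefore $\wQ/\Gamma$, and its monodromy is $\mu$ by \eqref{eq:gamma}.
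\end{proof}

\begin{remark}
We have not used a cross section of $M\to Q$. Contrary to \cite[Proposition 6.8]{ZM}, a section need not exist even when there is no twisting. For a complete fan with three vectors in $\R^2$, the construction in Theorem \ref{thm:fan} gives an action on $S^2$, with a free involution $\tau$ induced by $a\mapsto-a$. Let $M$ be the quotient of $S^2\times\R/\Z$ by $(z,\theta)\mapsto(\tau z,\theta+\frac12)$, with the product action of $\R^3$. The circle $T$ acts freely and $Q=\R\mathbb P^2$. A section would embed $\pi_1(Q)=\Z/2\Z$ in $\pi_1(M)=\Z$.
\end{remark}

\end{document}
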